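\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\cinf}{c_{\infty}}
\newcommand{\cart}{\,\Box\,}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\begin{document}
\title{Exact cop numbers for an infinitely fast robber on grids and tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Cops and Robbers when the robber may follow a cop-free path of any length on each turn. We find the exact cop number of every two-dimensional grid. For large $n$, we also show that the $n\times n$ torus has cop number $2n-4$, and that in each fixed dimension $d\ge3$ the cop number of the grid with side $n$ is the size of its second largest layer. This settles three problems of Kinnersley and Townsend.
\end{abstract}

\maketitle

\section{Introduction}

In the \emph{infinite-speed} version of Cops and Robbers, several cops are placed on the vertices of a graph $G$, and then a robber picks a vertex of his own. The two sides alternate turns with full information, the cops going first. On a cop turn, every cop stays where she is or crosses one edge; cops may share a vertex. On a robber turn, he travels along any path, possibly trivial, that contains no cop. The cops win if one of them reaches his vertex. The least number of cops who can force a win is denoted $\cinf(G)$.

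The classical game, with a robber of speed one, goes back to Quilliot \cite{Qui78} and to Nowakowski and Winkler \cite{NW83}. Faster robbers were studied by Fomin et al.\ \cite{FGKNS10} and by Frieze, Krivelevich, and Loh \cite{FKL12}; for robbers of bounded speed on grids, see \cite{BBNS17,Gil25}. Write $P_n^d$ for the Cartesian product of $d$ copies of $P_n$. Mehrabian \cite{Meh12} proved that $\cinf(P_n^d)=\Theta(n^{d-1})$ for fixed $d$.

To our knowledge, the sharpest published bounds in fixed dimension are those of Kinnersley and Townsend \cite{KT22}. They showed that $\cinf(P_n^2)$ is $n-1$ for odd $n\ge3$ and is $n-1$ or $n$ for even $n$. For large $n$, they also proved
\[
2n-24\le\cinf(C_n\cart C_n)\le 2n,\qquad 0.7172n^2\le\cinf(P_n^3)\le(0.75+o(1))n^2.
\]
They conjectured that the upper bounds for even square grids and for $P_n^3$ are correct, and asked whether $\cinf(P_n^d)$ behaves like a constant times $n^{d-1}/\sqrt d$.

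We replace these estimates with exact values. In Section \ref{sec:2D} we show that $\cinf(P_m\cart P_n)=\min\{m,n\}$ unless $m=n$ is odd and at least $3$ (Theorem \ref{thm:2D}). Section \ref{sec:high} contains our main result, Theorem \ref{thm:high}: for $d\ge3$ and $n$ large in terms of $d$, the number $\cinf(P_n^d)$ is the second largest coefficient of $(1+z+\dots+z^{n-1})^d$, counted with multiplicity. In particular,
\[
\cinf(P_n\cart P_n\cart P_n)=3\floor{n^2/4}
\]
for large $n$. It follows that $\lim_{n\to\infty}\cinf(P_n^d)/n^{d-1}$ exists and is asymptotic to $\sqrt{6/(\pi d)}$ as $d\to\infty$. In Section \ref{sec:tori} we prove that $\cinf(C_n\cart C_n)=2n-4$ for large $n$ (Theorem \ref{thm:torus}). Section \ref{sec:future} explains why small $n$ must be excluded in these two theorems and lists some remaining questions.

\section{Two-Dimensional Grids}\label{sec:2D}

In this section $(x,y)$ is the vertex in column $x$ and row $y$. Both are numbered from $1$, columns from the left and rows from the top. The upper bounds that we need are known.

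\begin{theorem}[\cite{KT22}]\label{thm:KT}
For all $m$ and $n$, we have $\cinf(P_m\cart P_n)\le\min\{m,n\}$. For odd $n\ge3$, we have $\cinf(P_n\cart P_n)=n-1$.
\end{theorem}

The following terms are used throughout the paper. For a vertex set $S$, let $N(S)$ be the set of vertices outside $S$ with a neighbor in $S$, and let $\partial S$ be the set of vertices in $S$ with a neighbor outside $S$. A \emph{position} is a placement of the cops, and its \emph{components} are those of the graph left after deleting the occupied vertices. A \emph{move} is any legal cop turn, including the one in which all cops stay put.

All of our lower bounds use the following scheme from \cite{KT22}. In every position we designate at most one component as \emph{main}. A vertex is \emph{safe} for a position if it lies in the main component after every move.

\begin{lemma}\label{lem:safe}
If every position of $k$ cops on $G$ has a safe vertex, then $\cinf(G)>k$.
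\end{lemma}
\begin{proof}
The robber starts on a safe vertex. After the cops move, he is uncaptured and in the main component. Any vertex that is safe for the new position is also in this component, since the cops could stay put. He goes to such a vertex and repeats.
\end{proof}

Now consider $n-1$ cops on $P_n\cart P_n$, where $n\ge2$. Some row and some column are empty, so all empty rows and columns lie in one component, which we take as main. List the rows of the cops as $y_1\le\dots\le y_{n-1}$, and put
\[
W(r)=\sum_{j<r}\left(y_j-j-\tfrac12\right)\qquad(1\le r\le n).
\]
Call row $r$ \emph{good} if it minimizes $W$, and define good columns in the same way. Turning the grid upside down replaces $W(r)$ by $W(n+1-r)-W(n)$, so goodness respects reflections.

\begin{lemma}\label{lem:good}
Let row $r$ be good.
\begin{enumerate}
\item[(a)] Row $r$ is empty, and exactly $r-1$ cops are above it.
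\item[(b)] The distances to row $r$ from any $p$ cops below it sum to at least $p^2/2$. If equality holds, then row $r+p$ is good and these are exactly the cops between rows $r$ and $r+p$. The symmetric statement holds above row $r$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $1\le p\le n-r$, we have
\[
0\le W(r+p)-W(r)=\sum_{j=r}^{r+p-1}(y_j-r)-\frac{p^2}{2}.
\]
Taking $p=1$ gives $y_r>r$ if $r<n$. By symmetry, $y_{r-1}<r$ if $r>1$. This proves (a), and shows that the displayed sum runs over the $p$ nearest cops below row $r$. The inequality in (b) follows. If it is tight, then row $r+p$ is good, and we apply (a) to that row.
\end{proof}

The robber will stand where a good row meets a good column. To enclose him, at least half of the cops involved must step vertically and at least half must step horizontally, which leaves them very little freedom.

\begin{lemma}\label{lem:enclose}
Let $r$ be the first or last good row, let $c$ be a good column, and suppose that $v=(c,r)$ is not safe. After reflecting the grid horizontally or vertically (or both) if necessary, the following hold.
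\begin{enumerate}
\item[(a)] There is a good row below row $r$ and a good column to the right of column $c$.
\item[(b)] Row $r+1$ is not empty, and every cop above row $r$ is strictly to the right of every cop in row $r+1$.
\end{enumerate}
\end{lemma}
\begin{proof}
No cop is on or adjacent to $v$, so some move leaves $v$ in a component $K$ that is not main. Reflect so that after this move there is an empty row below $v$ and an empty column to its right. Then $K$ misses row $n$ and column $n$. We identify a set of occupied vertices with a choice of one cop on each.

\medskip\noindent{\bf Case 1:} $K$ misses both row $1$ and column $1$. Let $K$ meet rows $r-s+1,\dots,r+t-1$, where $s,t\ge1$, and let $D=N(K)$. Then $D$ has at least two cops in each of these rows and at least one in each of rows $r-s$ and $r+t$. Write $|D|=2s+2t+e$, where $e\ge0$. After the move, the total distance from the cops of $D$ to row $r$ is at most $s^2+t^2+e\max\{s,t\}$. If $p$ of them began above row $r$ and $q$ below, then before the move it was at least $(p^2+q^2)/2\ge|D|^2/4$. So the number who stepped vertically is at least
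\[
(s+t+e/2)^2-s^2-t^2-e\max\{s,t\}\ \ge\ 2st+e\ \ge\ |D|/2.
\]
Likewise, at least $|D|/2$ stepped horizontally, so equality holds throughout. Thus $p=q>0$, and Lemma \ref{lem:good}(b) gives good rows on both sides of row $r$, a contradiction.

\medskip\noindent{\bf Case 2:} $K$ meets exactly one of row $1$ and column $1$. Here we use only that $r$ and $c$ are good, so by symmetry we may assume that $K$ misses column $1$ and meets rows $1,\dots,r+t-1$, where $t\ge1$. Choose two cops of $N(K)$ in each of these rows and one in row $r+t$. The $2(r-1)$ chosen cops above row $r$ also began above it, so $r=1$ by Lemma \ref{lem:good}(a). The total distance from the $2t+1$ chosen cops to row $1$ has therefore dropped by at least $(2t+1)^2/2-t^2>2t+1$, which is impossible.

\medskip\noindent{\bf Case 3:} $K$ meets both row $1$ and column $1$. After the move, each of rows $1,\dots,r-1$ contains a cop. By Lemma \ref{lem:good}(a), these are exactly the cops who began above row $r$. Hence every cop who ends in or below row $r$ began below it. Similarly, every cop who ends in or to the right of column $c$ began to its right.

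Let $Q=\{(x,y):x\ge c,\ y\ge r\}$, and let $K'$ be the component of $v$ in the unoccupied part of $Q$ after the move. Put $D=N(K')\cap Q$ and $h=|D|>0$. The rows meeting $D$ form an interval starting at $r$. So the total distance from $D$ to row $r$ is at most $h(h-1)/2$ after the move, while it was at least $h^2/2$ before. Thus at least $h/2$ cops of $D$ stepped vertically, and likewise at least $h/2$ stepped horizontally. Equality holds in both counts. By Lemma \ref{lem:good}(b), row $r+h$ and column $c+h$ are good, which proves (a). Moreover, $D$ consists of exactly the cops who began between rows $r$ and $r+h$, and also of exactly those who began between columns $c$ and $c+h$.

Some cop of $D$ ends in row $r$, so row $r+1$ was not empty. All cops who began in row $r+1$ belong to $D$, so they began to the left of column $c+h$. A cop who ends in column $c$ came from column $c+1$, so she belongs to $D$ and ends in $Q$. Therefore $(c,y)\in K$ for all $y<r$. Since $K$ misses column $n$, the unique cop in such a row $y$ ends to the right of column $c$, and so she began to its right. She is not in $D$, so she began to the right of column $c+h$. This proves (b).
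\end{proof}

\begin{lemma}\label{lem:square}
If a position of $n-1$ cops on $P_n\cart P_n$ has no safe vertex, then $n$ is odd, row $1$ is empty, and row $2$ is not.
\end{lemma}
\begin{proof}
Let $r$ be the first good row. Apply Lemma \ref{lem:enclose} with the first good column, and again with the last. By part (a), no reflection occurs the first time, and only left and right are exchanged the second time. By part (b), row $r+1$ contains a cop, and any cop above row $r$ is both to her right and to her left. So there are no such cops, and $r=1$. By symmetry, row $n$ is good as well, so $W(n)=W(1)=0$. As $2W(n)$ is a sum of $n-1$ odd integers, $n$ is odd.
\end{proof}

\begin{theorem}\label{thm:2D}
If $m=n$ is odd and at least $3$, then $\cinf(P_m\cart P_n)=n-1$. In all other cases, $\cinf(P_m\cart P_n)=\min\{m,n\}$.
\end{theorem}
\begin{proof}
Paths are trivial, and square grids are covered by Theorem \ref{thm:KT} and Lemmas \ref{lem:safe} and \ref{lem:square}. It remains to evade $m-1$ cops on a grid with $m\ge2$ columns and $n>m$ rows. Again the main component is the one containing the empty rows and columns.

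Consider the square formed by rows $1,\dots,m$ and the square formed by rows $2,\dots,m+1$. In either square, replace each cop by her image at the nearest vertex of that square. Images move legally, and a vertex of the square that is free of images is free of cops. So a vertex that is safe in the square is safe in the whole grid. If the first square has no safe vertex, then Lemma \ref{lem:square} shows that $m\ge3$ and that row $2$ contains a cop. The top row of the second square is then not empty, so that square has a safe vertex.
\end{proof}

\section{Higher-Dimensional Grids}\label{sec:high}

From now on, coordinates start at $0$, and $e_1,\dots,e_d$ are the unit vectors. The \emph{height} of a vertex $x$ of $P_{n_1}\cart\cdots\cart P_{n_d}$ is $\sigma(x)=\sum_i(x_i-(n_i-1)/2)$, and a \emph{layer} consists of all vertices of a given height. We use three classical results; the first two can be found in \cite{And87}.
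\begin{enumerate}
\item[(F1)] In a product of paths, the layer sizes are symmetric and log-concave. If a set makes up a fraction $\theta$ of a layer, then its neighbors make up at least a fraction $\theta$ of each adjacent layer (\emph{normalized matching}).
\item[(F2)] The vertices of a product of paths can be partitioned into \emph{symmetric chains}, that is, paths whose heights run $-r,-r+1,\dots,r$ for some $r$ \cite{BTK51}.
\item[(F3)] Order $V(P_n^d)$ by increasing height, and in decreasing lexicographic order within each layer. Among sets $S$ of a given size, the initial segment minimizes $|N(S)|$ (Bollob\'as and Leader \cite[Theorem 8]{BL91}).
\end{enumerate}

Let $V=V(P_n^d)$. For $S\subseteq V$, we write $S_t$, $S_{<t}$, and so on for the parts of $S$ at the indicated heights. Put $\ell_t=|V_t|$. The second largest layer has size
\[
w=w(n,d)=\begin{cases}\ell_{1/2}&\text{if $d(n-1)$ is odd,}\\ \ell_1&\text{if $d(n-1)$ is even.}\end{cases}
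\]

Our cop strategy combines two ideas of \cite{KT22}: sweeping the grid layer by layer, and starting on a middle layer with gaps that can be surrounded.

\begin{theorem}\label{thm:upper}
For all $d\ge3$ and $n\ge3$, we have $\cinf(P_n^d)\le w(n,d)$.
\end{theorem}
\begin{proof}
By (F1) and Hall's theorem, cops who fill a layer can fill any adjacent layer of no greater size in one move. So if $d(n-1)$ is odd, the cops start on $V_{1/2}$ and sweep toward the robber.

Suppose that $d(n-1)$ is even, and let $p=(1,n-2)$. Applying (F2) to $P_n^{d-2}$ partitions $V$ into boxes $P_n^2\cart\Gamma$, where $\Gamma$ has heights $-r,\dots,r$ for an integer $r$. Layer $i$ of $P_n^2$ has $(n-|i|)_+$ vertices. Hence layer $0$ of the box exceeds each of its layers $\pm1$ in size by $(n-r)_+-(n-r-1)_+\in\{0,1\}$. Fill layer $0$ of every box with cops, except that when the difference is $1$ we leave $(p,y)$ vacant, where $y$ is the middle vertex of $\Gamma$. This uses $\ell_1$ cops.

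In a box with a vacancy, (F1) shows that every nonempty subset $X$ of layer $1$ or of layer $-1$ has more than $|X|$ neighbors in layer $0$, and so at least $|X|$ occupied ones. By Hall's theorem, the cops can fill either $V_1$ or $V_{-1}$ in one move. They then sweep up any robber who starts outside $V_0$.

Finally, let the robber start at a vacancy $(p,y)$. Each neighbor $y'$ of $y$ has height $\kappa=\pm1$, and there are cops at $(p-\kappa e_1,y')$ and $(p-\kappa e_2,y')$. Either one can step to $(p,y')$, which leaves the other as a spare who can step to the corresponding vertex $(p-\kappa e_i,y)$. The robber's other four neighbors form the pairs $\{p+e_1,p-e_2\}\times\{y\}$ and $\{p-e_1,p+e_2\}\times\{y\}$. Since $y$ has at least two neighbors, two spares can cover one vertex of each pair. The cops at $(p\pm(e_1-e_2),y)$ cover the remaining two. The robber is surrounded and is captured on the next turn.
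\end{proof}

We prove the lower bound by contradiction, along a sequence of counterexamples with $d$ fixed and $n\to\infty$. Asymptotic statements refer to such a sequence, and we pass to subsequences freely. The plan is as follows. If no vertex is safe, then the cops have two moves that cut off nearly complementary halves of the grid (Lemma \ref{lem:halves}). Each half is close to one side of a middle layer (Lemma \ref{lem:stable}). With fewer than $w$ cops, one move must then take almost all of them below height $-1$, and the other must take almost all of them above height $1$ (Lemma \ref{lem:fine}). No cop can do both.

We begin with some estimates. For $d\ge2$, let $f_d$ and $F_d$ be the density and distribution function of a sum of $d$ independent uniform variables on $[-1/2,1/2]$. Put $\rho=\rho_d=f_d(0)$, and define $I_d$ on $[0,1]$ by $I_d(F_d(s))=f_d(s)$. The function $f_d$ is even, log-concave, and piecewise polynomial. It is strictly decreasing on $[0,d/2]$, by induction using $f_d'(s)=f_{d-1}(s+\frac12)-f_{d-1}(s-\frac12)$. A nonconstant polynomial cannot agree with an exponential on an interval, so $\log f_d$ is strictly concave on $(-d/2,d/2)$. Since $I_d'(F_d(s))=(\log f_d)'(s)$, the function $I_d$ is strictly concave. It is also continuous, symmetric about $1/2$, and zero at $0$.

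Let $\ell'_t$ denote the layer sizes of $P_n^{d-1}$. Then $\ell_t$ is the sum of the $n$ consecutive terms of $\ell'$ centered at $t$. Induction and Riemann sums give, uniformly in $t$,
\begin{equation}\label{eq:llt}
\ell_t=(f_d(t/n)+o(1))n^{d-1}.
\end{equation}
We also get $\ell_{t+1}-\ell_t=\ell'_{(n-1)/2+t+1}-\ell'_{(n-1)/2-t}$. For $d\ge3$, the same identity one dimension lower shows that consecutive terms of $\ell'$ differ by at most $n^{d-3}$. Thus $|\ell_{t+1}-\ell_t|\le|2t+1|n^{d-3}$, and so
\begin{equation}\label{eq:flat}
\ell_t\ge w-t^2n^{d-3}.
\end{equation}

\begin{lemma}\label{lem:iso}
Let $d\ge2$, let $\emptyset\ne S\subseteq V$, and let $\beta$ be either $|N(S)|$ or $|\partial S|$.
\begin{enumerate}
\item[(a)] Uniformly in $S$, we have $\beta\ge(I_d(|S|/n^d)-o(1))n^{d-1}$.
\item[(b)] If $|S|=o(n^d)$, then $n\beta/|S|\to\infty$.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\beta=|N(S)|$. By (F3), we may take $S=V_{<t}\cup X$ with $\emptyset\ne X\subseteq V_t$. By (F1), $\beta\ge\min\{\ell_t,\ell_{t+1}\}$. Since $|S|/n^d=F_d(t/n)+o(1)$, part (a) follows from \eqref{eq:llt}. In part (b), $S$ meets $o(n)$ layers, each of size at most $\ell_t\le\beta$. For $\beta=|\partial S|$, use $\partial S=N(V\setminus S)$ in (a) and $\partial S\supseteq N(S\setminus\partial S)$ in (b).
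\end{proof}

\begin{lemma}\label{lem:expand}
For $d\ge3$, there are constants $\varepsilon,\gamma>0$ such that the following holds for large $n$. If $|t|\le\varepsilon n$ and $X\subseteq V_t$ satisfies $|X|\le\frac34\ell_t$, then $X$ has at least $(1+\gamma/n)|X|$ neighbors in each adjacent layer.
\end{lemma}
\begin{proof}
By symmetry, it suffices to consider $V_{t+1}$. By (F3) applied to $V_{<t}\cup X$, we may assume that $X$ is an initial segment of $V_t$. Put $\lambda_i=\ell'_{t-(n-1)/2+i}\le n^{d-2}$. The slice $x_1=n-1-i$ has $\lambda_i$ vertices in $V_t$ and $\lambda_{i+1}$ in $V_{t+1}$. For some $h$ and some $\theta\in[0,1)$, the set $X$ fills $V_t$ in the slices $i<h$ and fills a fraction $\theta$ of it in slice $h$. Thus $|X|\le(h+\theta)n^{d-2}$. By (F1) within each slice, the number of neighbors exceeds $|X|$ by at least
\[
(1-\theta)(\lambda_h-\lambda_0)+\theta(\lambda_{h+1}-\lambda_0).
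\]
It therefore suffices to show that $\lambda_i-\lambda_0\ge\gamma in^{d-3}$ for $0\le i\le h+1$.

For small $\varepsilon$, we have $(n-h)n^{d-2}\ge\ell_t/4\ge0.22\rho n^{d-1}$, so $h+1\le H:=\floor{(1-\rho/5)n}$. Now $f_{d-1}(\frac12-\frac\rho5)>f_{d-1}(-\frac12)>0$. By \eqref{eq:llt}, for small $\varepsilon$ there is a constant $c>0$ with $\lambda_0\ge cn^{d-2}$ and $\lambda_H\ge e^c\lambda_0$. Log-concavity gives $\lambda_i\ge e^{ci/H}\lambda_0\ge\lambda_0+c^2in^{d-3}$ for $0\le i\le H$.
\end{proof}

The next lemma deals with all possible moves at once, and we state it so that it also applies to tori. Growing disjoint balls of radius less than $1/2$, as we do in its proof, is a standard device for multiway cuts; compare \cite{GVY04}.

\begin{lemma}\label{lem:halves}
Let $G$ be $P_n^d$ or $C_n^d$, where $d\ge2$. Let $I$ be a fixed continuous function on $[0,1]$ such that $I(a)/a$ is strictly decreasing on $(0,1/2]$. Suppose that $|\partial S|\ge(I(|S|/n^d)-o(1))n^{d-1}$ uniformly in $S\subseteq V(G)$, as $n$ runs through all large integers. Play with $k\le(I(1/2)+o(1))n^{d-1}$ cops, and suppose that non-main components always have at most $n^d/2$ vertices.

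If a position has no safe vertex, then there are two moves from it, producing non-main components $A^1$ and $A^2$ respectively, such that $|A^i|=(1/2-o(1))n^d$ and $|A^1\cap A^2|=o(n^d)$.
\end{lemma}
\begin{proof}
Let $R=\floor{\log n}$. For the torus, put $G'=G$. For the grid, let $G'$ be the copy of $P_{n-2R}^d$ in which all coordinates lie in $[R,n-1-R]$. For $x\in V(G')$, let $g(x)$ be the number of cops in $x+[-R-2,R+2]^d$, divided by $(2R+1)^d$. Then $\sum_xg(x)\le(1+o(1))k$. Call $x$ \emph{remote} if $g(x)=0$. All but $o(n^d)$ vertices of $G$ are remote.

Put two remote vertices in the same \emph{class} if they share a component after every move. Since no vertex is safe, each class lies in a non-main component after some move, and so has at most $n^d/2$ vertices. It suffices to find two classes of size $(1/2-o(1))n^d$.

Give each edge $xy$ of $G'$ length $\min\{g(x),g(y)\}$, and let $\delta$ be the resulting distance. We claim that distinct classes are at distance at least $1$. Take a path in $G'$ between them, and make a move that separates its ends. The boxes of radius $R$ around the ends remain empty, so each of the $(2R+1)^d$ translates of the path by an integer vector in $[-R,R]^d$ meets a cop. Hence the boxes of radius $R$ around the vertices of the path contain at least $(2R+1)^d$ cops, counted with multiplicity. For each edge $xy$ of the path, the box around $x$ contains at most $(2R+1)^d\min\{g(x),g(y)\}$ cops. The claim follows.

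For a class $X$ and $0\le\tau<1/2$, let $X^\tau=\{x\in V(G'):\delta(X,x)\le\tau\}$, with boundaries taken in $G'$. Each vertex $x$ is at distance less than $1/2$ from at most one class, and $x\in\partial X^\tau$ implies $\delta(X,x)\le\tau<\delta(X,x)+g(x)$. Averaging over $\tau$, we find a value with
\[
\sum_X|\partial X^\tau|\le2\sum_xg(x)\le(2I(1/2)+o(1))n^{d-1}.
\]
Put $a_X=|X^\tau|/n^d$ and $\kappa_X=|\partial X^\tau|/(a_Xn^{d-1})$. The set $X^\tau\setminus X$ has no remote vertex, so $a_X=|X|/n^d+o(1)\le1/2+o(1)$. We also have
\[
\sum_Xa_X=1-o(1),\qquad\sum_Xa_X\kappa_X\le2I(1/2)+o(1).
\]
If $a_X\to0$, then $\kappa_X\to\infty$ by Lemma \ref{lem:iso}(b); this holds for the torus too, since it has the grid as a spanning subgraph. If $a_X$ is bounded away from $0$, then $\kappa_X\ge I(a_X)/a_X-o(1)$. So $\kappa_X\ge2I(1/2)-o(1)$ for all $X$. Moreover, for each fixed $\eta>0$, the classes with $a_X\le1/2-\eta$ have $\kappa_X-2I(1/2)$ bounded below by a positive constant. Their weights $a_X$ therefore sum to $o(1)$. Since $\eta$ is arbitrary, the two largest weights are both $1/2-o(1)$.
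\end{proof}

A \emph{separation} is a partition $(A,Z,B)$ of $V$ with no edge between $A$ and $B$. We next show that nearly optimal balanced separations are nearly diagonal. The proof combines the boundary within slices with the change between slices, in the spirit of Bobkov's inductive method \cite{Bob97}.

\begin{lemma}\label{lem:stable}
Let $d\ge3$, and let $(A,Z,B)$ be a separation with $|A|=(1/2+o(1))n^d$ and $|Z|\le(\rho+o(1))n^{d-1}$. After reflecting some coordinates,
\begin{enumerate}
\item[(a)] $|A_{\ge0}|+|B_{\le0}|=o(n^d)$, and
\item[(b)] only $o(n^{d-1})$ vertices $x\notin A$ satisfy $x+e_1\in A$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $I=I_{d-1}$ and fix a direction $j$. Let $a_i$ and $z_i$ be the fractions of the slice $x_j=i$ that lie in $A$ and in $Z$. Let $\nu_n$ be the distribution of $a_i$ for a uniformly random $i$, and let $\mu_n$ be the sum of the Lebesgue measures on the intervals $[a_i,a_i+z_i]$. Pass to weak limits $\nu$ and $\mu$ on $[0,1]$. Then $\nu$ has mean $1/2$, and $\mu$ has total mass at most $\rho$. Let $p$ and $q$ be the least and greatest points of the support of $\nu$.

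Since $a_{i\pm1}\le a_i+z_i$, consecutive intervals meet. Thus $\mu$ dominates Lebesgue measure on $[p,q]$. By Lemma \ref{lem:iso}(a), $z_i\ge(I(a_i)-o(1))/n$. Keeping only an initial piece of this length from each interval shows that $d\mu\ge I\,d\nu$.

Let $\Lambda$ be the affine function that agrees with $I$ at $p$ and $q$; if $p=q=1/2$, take the constant $I(1/2)$. By strict concavity, $1-\Lambda/I$ is positive on $(p,q)$ and negative on $(0,1)\setminus[p,q]$. On $[p,q]$ we have $0\le\Lambda/I\le1$, reading $0/0$ as $0$. Therefore
\[
\rho\ge\int_{[p,q]}\frac\Lambda I\,d\mu+\int_{[p,q]}\Bigl(1-\frac\Lambda I\Bigr)d\mu\ge\Lambda(1/2)+\int_p^q\Bigl(1-\frac{\Lambda(u)}{I(u)}\Bigr)du.
\]
Put $\alpha=F_{d-1}(-1/2)$, so that $1-2\alpha=\rho$. The substitution $u=F_{d-1}(s)$ gives $\int_\alpha^{1-\alpha}\Lambda/I=\int_{-1/2}^{1/2}\Lambda(F_{d-1}(s))\,ds=\Lambda(1/2)$. So the last display says that
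\[
\int_\alpha^{1-\alpha}(1-\Lambda/I)\ge\int_p^q(1-\Lambda/I).
\]
The signs of the integrand force $[p,q]=[\alpha,1-\alpha]$, and hence $q-p=\rho$.

All but $O(\sqrt n)$ slices have $z_i\le n^{-1/2}$. Since $p$ and $q$ lie in the support of $\nu$, there are slices $i$ and $i'$ with $a_i\to q$ and $a_{i'}+z_{i'}\to p$. Reflect coordinate $j$ so that $i<i'$. At least $(\rho-o(1))n^{d-1}$ lines in direction $j$ meet $A$ in slice $i$ and $B$ in slice $i'$, and each of them meets $Z$. Hence all but $o(n^{d-1})$ vertices of $Z$ are the only vertex of $Z$ on such a line. Do this for every $j$. Then all but $o(n^{d-1})$ vertices $z\in Z$ are \emph{regular}, meaning that $z-e_j\in A$ and $z+e_j\in B$ for all $j$.

Call a step by a vector $e_i$ or $e_i-e_j$ \emph{bad} if it goes from $V\setminus A$ to $A$. A bad step by $e_i$ starts at an irregular vertex of $Z$, which proves (b). A bad step from $x+e_j$ to $x+e_i$ requires $x$ or $x+e_j$ to be an irregular vertex of $Z$. Indeed, otherwise $x\in A$, so $x+e_j\in Z$, and then $x+e_i+e_j\in B$ is adjacent to $x+e_i\in A$. Thus there are $o(n^{d-1})$ bad steps.

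Whenever $\sigma(x)\le\sigma(y)$, we can travel from $x$ to $y$ in at most $dn$ steps of these two kinds, staying in the box that they span. Choose the sequence of steps to depend only on $y-x$. A given step is then used by at most $dn(2n)^d$ pairs. Every route from $V_{\le0}\setminus A$ to $A_{\ge0}$ has a bad step, so $|V_{\le0}\setminus A|\cdot|A_{\ge0}|=o(n^{2d})$. The two factors differ by $o(n^d)$, and (a) follows.
\end{proof}

\begin{lemma}\label{lem:fine}
Let $d\ge3$, and let $(A,Z,B)$ be a separation satisfying conclusions (a) and (b) of Lemma \ref{lem:stable}. If $|Z|<w$ and $|A|\le|B|$, then $|Z_{<-1}|\ge(\rho-o(1))n^{d-1}$.
\end{lemma}
\begin{proof}
Take $\varepsilon$ and $\gamma$ from Lemma \ref{lem:expand}. Decrease $\varepsilon$ so that $\varepsilon<\rho/10$ and $\ell_t\ge0.9\rho n^{d-1}$ for $|t|\le\varepsilon n$. Call a layer in this range \emph{$A$-heavy} if more than three quarters of it lies in $A$, and define \emph{$B$-heavy} likewise. For $s<t$ in this range, following lines in direction $1$ and using (b) gives
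\[
|A_t|-|A_s|\le(t-s)n^{d-2}+o(n^{d-1})\le(0.2\rho+o(1))n^{d-1}.
\]
Hence every $A$-heavy layer is lower than every $B$-heavy layer. By (a), both kinds occur at heights $o(n)$. Let $h-1$ be the height of the highest $A$-heavy layer, so that $|h|=o(n)$. By (F1), layer $h$ is not $B$-heavy. Thus Lemma \ref{lem:expand} applies to $A_t$ for $h\le t\le\varepsilon n$, and to $B_t$ for $-\varepsilon n\le t\le h$.

For $h\le t\le\varepsilon n$, we obtain $|Z_{t+1}|\ge(1+\gamma/n)|A_t|-|A_{t+1}|$. Put $M=|A_{\ge h}|=o(n^d)$. Summing gives, for each height $b\in[h,\varepsilon n]$,
\begin{equation}\label{eq:sum}
\sum_{h<t\le b}|Z_t|\ge|A_h|-|A_b|+\frac\gamma n\bigl(M-|A_{\ge b}|\bigr).
\end{equation}
We claim that
\begin{equation}\label{eq:sides}
|Z_{>h}|\ge|A_h|+\frac{\gamma}{4n}|A_{\ge h}|\qquad\text{and}\qquad|Z_{<h}|\ge|B_h|+\frac{\gamma}{4n}|B_{\le h}|.
\end{equation}
The two proofs are symmetric, so we give the first. Let $\eta=\min\{1/2,\gamma\varepsilon/12\}$. If $|A_{\ge\varepsilon n/2}|\le\eta M$, then some $b\in[\varepsilon n/2,\varepsilon n]$ has $|A_b|\le3\eta M/(\varepsilon n)\le\gamma M/(4n)$, and \eqref{eq:sum} suffices. Otherwise, choose $b\in[\varepsilon n/4,\varepsilon n/2-1]$ with $|A_b|+|A_{b+1}|=O(M/n)$. Since $\eta M<|A_{>b}|=o(n^d)$, Lemma \ref{lem:iso}(b) gives $n|N(A_{>b})|/M\to\infty$. All but at most $d|A_{b+1}|$ vertices of $N(A_{>b})$ lie in $Z_{>b}$, so $n|Z_{>b}|/M\to\infty$. Adding $|Z_{>b}|$ to \eqref{eq:sum} proves the claim.

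Put $E=|A_{\ge h}|+|B_{\le h}|$. By \eqref{eq:sides},
\[
w>|Z|\ge\ell_h+\frac{\gamma E}{4n}.
\]
In particular $\ell_h<w$, so $|h|>1$. Also, \eqref{eq:flat} gives $E=O(h^2n^{d-2})=o(|h|n^{d-1})$. If $h>1$, then
\[
|A|-|B|\ge|V_{<h}|-|V_{>h}|-|Z|-2E\ge2h\ell_h-w-2E>0,
\]
contrary to assumption. So $h<-1$. There are at least $|h|/2$ heights $b$ with $h\le b<-1$, and one of them has $|A_b|\le2E/|h|=o(n^{d-1})$. By \eqref{eq:sum} and \eqref{eq:sides},
\[
|Z_{\le b}|\ge|B_h|+|Z_h|+|A_h|-|A_b|=(\rho-o(1))n^{d-1}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:high}
For every $d\ge3$ and all sufficiently large $n$, we have $\cinf(P_n^d)=w(n,d)$.
\end{theorem}
\begin{proof}
The upper bound is Theorem \ref{thm:upper}. For the lower bound, call a component main if it has more vertices than all other components together. Suppose that for infinitely many $n$, some position of $w-1=(\rho+o(1))n^{d-1}$ cops has no safe vertex. Lemma \ref{lem:halves}, with $I=I_d$, gives two moves and non-main components $A^1$ and $A^2$. Let $Z^i$ be the set occupied after move $i$, and let $B^i=V\setminus(A^i\cup Z^i)$. Then $|Z^i|<w$ and $|A^i|\le|B^i|$.

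Apply Lemmas \ref{lem:stable} and \ref{lem:fine} to both separations. We obtain functions $\sigma_1$ and $\sigma_2$, each of the form $\sum_j\pm(x_j-(n-1)/2)$, such that $A^i$ differs from $\{\sigma_i<0\}$ in $o(n^d)$ vertices, and move $i$ puts all but $o(n^{d-1})$ cops in $\{\sigma_i<-1\}$. Unless $\sigma_2=-\sigma_1$, the sets $\{\sigma_1<0\}$ and $\{\sigma_2<0\}$ share $\Omega(n^d)$ vertices. Since $|A^1\cap A^2|=o(n^d)$, we have $\sigma_2=-\sigma_1$.

So some cop can reach both a vertex with $\sigma_1<-1$ and a vertex with $\sigma_1>1$ in one move. This is impossible, since a step changes $\sigma_1$ by only $1$. Lemma \ref{lem:safe} completes the proof.
\end{proof}

When $d=3$, inclusion--exclusion gives $\ell_t=(3n^2+1)/4-t^2$ for $|t|\le1$, so $w(n,3)=3\floor{n^2/4}$. In general $\cinf(P_n^d)=(\rho_d+o(1))n^{d-1}$, and $\rho_d\sim\sqrt{6/(\pi d)}$ by the local central limit theorem.

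\section{Tori}\label{sec:tori}

We identify the vertices of $C_n\cart C_n$ with $\mathbb Z_n^2$. The two diagonals $x=\pm y$ cut the torus into two diamonds and take the place of the middle layer. For even $n$, the same separator is central to the determination of the treewidth of the torus by Gima, Morimoto, Okada, and Otachi \cite{GMOO26}.

\begin{theorem}\label{thm:torus_upper}
For all $n\ge4$, we have $\cinf(C_n\cart C_n)\le2n-4$.
\end{theorem}
\begin{proof}
Place cops at $\pm(i,i)$ for $1\le i\le\lceil n/2\rceil-1$ and at $\pm(i,-i)$ for $1\le i\le\floor{n/2}-1$. This uses $2n-4$ cops. Let $\|x\|$ be the distance from $x$ to $0$ in $C_n$, and put $\phi(x,y)=\|x\|-\|y\|$. Along an edge, $\phi$ changes by at most $1$.

Suppose that the robber starts where $\phi>0$; the case $\phi<0$ is symmetric. The cops step from $\pm(i,i)$ to $\pm(i,i-1)$ and from $\pm(i,-i)$ to $\pm(i+1,-i)$, filling $\{\phi=1\}$. For $t\ge1$, cops who fill $\{\phi=t\}$ can fill $\{\phi=t+1\}$ by stepping toward the row $y=0$. So the robber is eventually caught.

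Now suppose that he starts at a vacant vertex with $\phi=0$. If it is $(0,0)$, or $(n/2,n/2)$ for even $n$, then the four cops diagonally next to him rotate onto his four neighbors and win on the next turn. Otherwise $n=2m+1$ and he is at $\pm(m,-m)$, adjacent to the cop at $(m,m)$.
\end{proof}

Let $Z$ be a set of at most $2n-5$ occupied vertices. Following \cite{KT22}, call a row or column \emph{nearly empty} if it has at most one vertex of $Z$. There are at least three such rows and three such columns, and the unoccupied part of each is connected. Any two of the rows cross one of the columns at unoccupied vertices, and each of the columns crosses one of the rows at an unoccupied vertex. So all these unoccupied parts lie in one component, which we take as main. The next lemma is a variant of the planar isoperimetric inequality of Wang and Wang \cite{WW77}; see also \cite{GMOO26}.

\begin{lemma}\label{lem:torus}
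The union $T$ of the non-main components satisfies $|T|\le(|Z|+1)^2/8$.
\end{lemma}
\begin{proof}
Number the rows $0,\dots,n$, where rows $0$ and $n$ are the same nearly empty row. Let row $i$ have $t_i$ vertices of $T$ and $z_i$ vertices of $Z$. Put $s_i=z_0+\dots+z_{i-1}$ and $s=s_{n+1}\le|Z|+1$. We have $t_0=t_n=0$ and $t_i\le t_{i\pm1}+z_{i\pm1}$. Hence $t_i\le\min\{x,s-x\}$ for all $x\in[s_i,s_{i+1}]$. This interval has length at least $2$ when $t_i>0$, so $2|T|\le\int_0^s\min\{x,s-x\}\,dx=s^2/4$.
\end{proof}

\begin{theorem}\label{thm:torus}
For all sufficiently large $n$, we have $\cinf(C_n\cart C_n)=2n-4$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:torus_upper} and Lemma \ref{lem:safe}, it suffices to rule out a sequence of positions of $2n-5$ cops with no safe vertex. We first check the hypotheses of Lemma \ref{lem:halves} with $I(a)=\sqrt{8\min\{a,1-a\}}$. By Lemma \ref{lem:torus}, non-main components have fewer than $n^2/2$ vertices. The required bound on $|\partial S|$ is immediate if $|\partial S|\ge2n-4$. Otherwise it follows from Lemma \ref{lem:torus} with $Z=\partial S$, since $T$ contains either $S\setminus Z$ or the complement of $S$. So we obtain two moves and components $A^1$ and $A^2$.

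Each $A^i$ is connected and misses three rows and three columns, so $A^i\cup N(A^i)$ lifts injectively to $\mathbb Z^2$. Let $p_i$ be the difference between the largest and smallest values of $x+y$ on the lift of $A^i$, and define $q_i$ likewise for $x-y$. By planar duality \cite[Chapter 2]{Kes82}, $N(A^i)$ contains a cycle of horizontal, vertical, and diagonal steps that surrounds $A^i$. Around this cycle, $x+y$ and $x-y$ have total variation at least $2(p_i+2)$ and $2(q_i+2)$. Each step contributes exactly $2$ to the sum of the two variations. Hence
\begin{equation}\label{eq:perimeter}
p_i+q_i+4\le|N(A^i)|\le2n-5.
\end{equation}

We also have $(1/2-o(1))n^2=|A^i|\le((p_i+1)(q_i+1)+1)/2$. It follows that $p_i$ and $q_i$ are both $n+o(n)$. So $A^i$ is contained in a diamond (an $\ell_1$-ball) of radius $n/2+o(n)$, and fills all but $o(n^2)$ of its vertices. On the torus, the complement of a diamond of radius $n/2$ is, up to its boundary, its translate by $(n/2,n/2)$. Since $|A^1\cap A^2|=o(n^2)$, we may choose the origin and the lifts so that the two centers are within $o(n)$ of $(0,0)$ and $(n/2,n/2)$.

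For all but $o(n)$ rows $y\in[n/8,3n/8]$, the vertex just beyond the rightmost vertex of $A^1$ is within $o(n)$ of $(n/2-y,y)$. Move $1$ puts a cop on each of these vertices. By \eqref{eq:perimeter}, move $2$ puts all but $o(n)$ cops on $N(A^2)$, so it does this with one of the cops just found. Her two destinations are at distance at most $2$, and the only lift of $A^2$ near them is the chosen one. Therefore
\[
\min_{A^2}(x+y)\le\max_{A^1}(x+y)+4.
\]
The same argument on the opposite side of $A^1$, with the lift $A^2-(n,n)$, gives
\[
\min_{A^1}(x+y)\le\max_{A^2}(x+y)-2n+4.
\]
Adding these yields $p_1+p_2\ge2n-8$. The other two sides give $q_1+q_2\ge2n-8$. But \eqref{eq:perimeter} gives $p_1+p_2+q_1+q_2\le4n-18$, a contradiction.
\end{proof}

\section{Future Work}\label{sec:future}

Our results leave the following questions unanswered.
\begin{itemize}
\item How large must $n$ be in Theorem \ref{thm:high}? Our proof uses compactness and gives no explicit threshold. Some threshold is needed, because $\cinf$ is at most the domination number; for instance, $\cinf(P_2^3)\le2<w(2,3)$. The threshold must also grow with $d$: for fixed $n$, the domination number is $O(n^d\log d/d)$, while $w(n,d)=\Theta(n^d/\sqrt d)$.
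\item Theorem \ref{thm:torus} fails for $n=5$, since five vertices dominate $C_5\cart C_5$. Does it hold for every $n\ge6$?
\item What are the exact values for tori of dimension at least three, and for higher-dimensional grids with unequal sides?
\end{itemize}

\end{document}
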